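\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}

\title{Orbit-Finite Semidefinite Programming}
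\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinite semidefinite programs that have finitely many variables and constraints up to the symmetries of a countable structure. We show that feasibility is decidable and the optimum is computable when the structure is a pure set, a vector space or symplectic space over a finite field, or the random graph. For the random $r$-uniform hypergraph with $r\geq 3$, we show that feasibility is undecidable even for linear programs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\A$ be a countable structure, whose elements are called atoms. Assume that $G=\Aut(\A)$ has finitely many orbits on $\A^k$ for each $k$. An orbit-finite linear program is a $G$-invariant linear program whose variables and constraints are indexed by tuples of atoms of bounded length. Although infinite, it is specified by a finite table. One asks for a solution with finitely many nonzero entries, and the difficulty is that no bound on their number is given.

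Ghosh--Hofman--Lasota \cite{GHL2} proved that orbit-finite linear programming is decidable when $\A$ is a pure set. They average a solution over a finite symmetric group and obtain a finite program whose coefficients are polynomials in the number of atoms used. This leaves two problems. The first is to decide what happens for richer atoms, such as vector spaces and the random graph. The linear algebra of orbit-finite sets has been developed in \cite{BKM,GHL1,YBK}, but inequalities require a theory of positivity as well. The second is to pass from linear to semidefinite programs. Here it is known that symmetry reduces a finite program \cite{KPS}, and that for symmetric groups the size of the reduced program stabilizes \cite{RSST,LC}.

In this paper we solve both problems for the pure set, for vector spaces and symplectic spaces over finite fields, and for all random uniform hypergraphs. For the last family the answer is a dichotomy:
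\begin{quote}
\emph{Orbit-finite linear programming over the random $r$-uniform hypergraph, $r\geq2$, is decidable if and only if $r=2$. The same holds for semidefinite programming.}
\end{quote}
The programs are defined precisely in Section~\ref{SS:programs}.

\subsection{Main Results}
To a solution we attach the finite vector of its sums over orbits. Proposition~\ref{P:separation} shows that the semidefinite constraint and the linear constraints restrict this vector independently of each other, so they can be studied one at a time.

Section~\ref{S:classical} treats the pure set, vector spaces and symplectic spaces. Theorem~\ref{T:classical} shows that the vectors which come from solutions form a computable semialgebraic set. Hence feasibility is decidable, and the optimum is either infinite or a computable real algebraic number. The proof lets the number of atoms become a real parameter $t$. This extends the polynomial parametrization of \cite{GHL2} by interpolating the algebra of invariant matrices, in the manner of \cite{Del,HS}.

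Section~\ref{S:graph} proves the same statement for the random graph (Theorem~\ref{T:graph}). Counting polynomials no longer suffice, because a single orbit of constraints can examine every subset of the atoms used by a solution. The main step is Theorem~\ref{T:criterion}, an exact criterion for an orbit of linear inequalities to be solvable with prescribed orbit sums. It is phrased in terms of product measures with finitely many marked atoms. One consequence is that a linear program over the random graph can have an irrational optimum (Example~\ref{Ex:irrational}).

Section~\ref{S:hypergraph} shows that linear programming over the random $r$-uniform hypergraph is undecidable for every $r\geq3$. By Theorem~\ref{T:undecidable}, one orbit of nonnegative variables and one orbit of constraints are enough.

\subsection{Future Directions}
Our algorithms call on quantifier elimination, and we have not determined the complexity of the problems they solve. We only consider solutions with finitely many nonzero entries, whereas \cite{GHL2} also treats solutions fixed by the stabilizer of a finite set. Our methods do not apply to ordered atoms, for which Lemma~\ref{L:averaging} fails. It would also be interesting to know if the dichotomy extends to all free amalgamation classes.

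\section{Notation and Orbit-Finite Programs}
This section fixes the setting and reduces the problem to the study of two subsets of a finite-dimensional space.

\subsection{Notation}
Write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. For a set $W$, let $\R^{(W)}$ be the space of \emph{finitary} functions $W\to\R$, that is, those with finitely many nonzero values.

We call a subset of $\R^m$ \emph{computably semialgebraic} if a first-order formula defining it in the ordered field $\R$, with rational coefficients, can be computed from the input. By Tarski's theorem \cite{BPR}, one can decide whether such a set is empty. One can also compute the supremum of a rational linear form on it and decide whether the supremum is attained. The supremum is $\pm\infty$ or a real algebraic number.

\subsection{Atoms}
The structure $\A$ will be one of the following:
\begin{itemize}
\item the countably infinite pure set $\A_=$;
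\item the vector space $\VV_q$ of countably infinite dimension over $\F_q$;
\item the symplectic space $\Sy_q$, which is $\VV_q$ with a nondegenerate alternating form;
\item the random $r$-uniform hypergraph $\HH_r$, for $r\geq2$.
\end{itemize}
The hypergraph $\HH_r$ is characterized by the \emph{extension property}: given a finite induced subhypergraph $B$, every finite hypergraph extending $B$ embeds in $\HH_r$ over $B$. In the random graph $\HH_2$ we write $a\sim b$ for adjacency and $N(a)$ for the set of neighbors of $a$.

In all four cases, an isomorphism between finite substructures extends to an element of $G=\Aut(\A)$. For $\Sy_q$ this is Witt's theorem. Thus the orbits of $G$ on $\A^k$ are finite in number and can be listed. For a finite set $H\subset\A$, let $G_H$ be its pointwise stabilizer.

An \emph{orbit-finite set} is a finite disjoint union of $G$-orbits of tuples of atoms. An invariant function on such a set is specified by its value on each orbit.

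\subsection{Programs}\label{SS:programs}

\begin{definition}
An \emph{orbit-finite semidefinite program} consists of orbit-finite sets $I$ and $R$ and $G$-invariant functions
\[
A:R\times W\to\Q,\qquad b:R\to\Q,\qquad c:W\to\Q,
\]
where $W=I\times I$. A \emph{solution} is a symmetric positive semidefinite matrix $x\in\R^{(W)}$ such that
\[
(Ax)(\bar v):=\sum_{\bar a\in W}A(\bar v,\bar a)\,x(\bar a)\geq b(\bar v)\qquad\text{for all }\bar v\in R.
\]
The elements of $R$ are the \emph{rows}. The program is \emph{feasible} if it has a solution. Its \emph{optimum} is the supremum of $\sum_{\bar a}c(\bar a)x(\bar a)$ over all solutions.
\end{definition}

When $A$ and $c$ involve only the diagonal entries of $x$, this is a linear program in nonnegative variables indexed by $I$. Equations, free variables and minimization are expressed in the usual way.

\begin{remark}
Two apparent generalizations reduce to this definition. If the index sets are equivariant quotients of sets of tuples, pull back the data and push forward the solutions.

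Suppose instead that the data are only invariant under the stabilizer of a tuple $\bar s_0$. Each $\bar s\in G\bar s_0$ then determines a translated program $(A_{\bar s},b_{\bar s},c_{\bar s})$. Introduce matrices $x_{\bar s}$ and scalars $w_{\bar s}$ as diagonal blocks of one matrix. Require $\sum w_{\bar s}=1$ and $A_{\bar s}x_{\bar s}\geq w_{\bar s}b_{\bar s}$, and add the objectives. This program is $G$-invariant. Translating the blocks of a solution back to $\bar s_0$ and adding them gives a solution of the original program with the same value.
\end{remark}

\subsection{Orbit Sums and Averaging}
From now until the end of Section~\ref{S:graph}, assume $\A$ is one of $\A_=$, $\VV_q$, $\Sy_q$ and $\HH_2$.

For an orbit-finite set $W$ and $x\in\R^{(W)}$, define $[x]\in\R^{W/G}$ by $[x]_\gamma=\sum_{\bar a\in\gamma}x(\bar a)$. An \emph{average} is a finite convex combination $\pi$ of elements of $G$. Clearly $[\pi x]=[x]$.

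An \emph{envelope} of a finite set $B\subset\A$ is a finite substructure $C\supseteq B$ such that any two tuples from $B$ in the same $G$-orbit are in the same $\Aut(C)$-orbit. Envelopes always exist. For $\A_=$, $\VV_q$ and $\Sy_q$, take a finite subset, subspace or nondegenerate subspace containing $B$. For $\HH_2$ this is Hrushovski's theorem \cite{Hru}: every finite graph $B$ is an induced subgraph of a finite graph whose automorphisms extend all isomorphisms between induced subgraphs of $B$.

\begin{lemma}\label{L:averaging}
Let $x_1,\dots,x_m$ be finitary functions on orbit-finite sets, with $[x_j]=0$ for all $j$. Then there is an average $\pi$ with $\pi x_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $C$ be an envelope of the set of atoms that occur in the supports of the $x_j$. Extend each element of $\Aut(C)$ to an element of $G$, and let $\pi$ be the uniform average of these extensions. If $\bar a$ and $\bar a'$ lie in the support of $x_j$ and in the same $G$-orbit, then $\pi$ sends their indicator functions to the same function.
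\end{proof}

Given a program and an orbit $O\subseteq R$, set
\begin{align*}
\K_I&=\{[x]\mid x\in\R^{(W)}\text{ is symmetric and positive semidefinite}\},\\
\LL_O&=\{[x]\mid x\in\R^{(W)}\text{ and }Ax\geq b\text{ on }O\}.
\end{align*}

\begin{proposition}\label{P:separation}
The set of vectors $[x]$, where $x$ is a solution, equals $\K_I\cap\bigcap_{O}\LL_O$.
\end{proposition}

\begin{proof}
One inclusion is clear. Let $\xi$ lie in the intersection, with witnesses $x$ for $\K_I$ and $x_O$ for $\LL_O$. By Lemma~\ref{L:averaging} there is an average with $\pi x=\pi x_O$ for every $O$. Each constraint defines a convex $G$-invariant set, so $\pi x$ is a solution.
\end{proof}

The objective is a rational linear form in $[x]$. It therefore suffices to show that $\K_I$ and the sets $\LL_O$ are computably semialgebraic.

\section{The Pure Set and Vector Spaces}\label{S:classical}
In this section $\A$ is $\A_=$, $\VV_q$ or $\Sy_q$.

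\subsection{Counting Polynomials}
Write $\A$ as the union of a chain $\A_1\subset\A_2\subset\cdots$, where $\A_n$ is, respectively, a subset of size $n$, a subspace of dimension $n$, or a nondegenerate subspace of dimension $2n$. Put $t_n=|\A_n|$ and $G_n=\Aut(\A_n)$. For an orbit-finite set $O$, let $O_n$ consist of the tuples in $O$ with entries in $\A_n$. If $O$ is one orbit, then $O_n$ is empty or one $G_n$-orbit.

\begin{lemma}\label{L:counting}
For every orbit-finite set $O$ one can compute $m_O(t)\in\Q[t]$ such that $|O_n|=m_O(t_n)$ for all $n$.
\end{lemma}

\begin{proof}
We may assume $O$ is one orbit. Then $|O_n|$ counts the embeddings into $\A_n$ of the substructure generated by a tuple in $O$. Let $e_1,\dots,e_k$ be its elements in the case of $\A_=$, and a basis otherwise. Choosing their images one at a time gives, in the three cases,
\[
\prod_{i=1}^k(t-i+1),\qquad\prod_{i=1}^k(t-q^{i-1}),\qquad\prod_{i=1}^k(q^{1-i}t-n_i).
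\]
Here $n_i$ is the number of vectors in the span of $e_1,\dots,e_{i-1}$ that have the same pairings with $e_1,\dots,e_{i-1}$ as $e_i$ does.
\end{proof}

\subsection{The Semidefinite Cone}
For orbits $\alpha,\beta,\gamma$ on $W$, let $m_{\alpha,\beta,\gamma}(t)$ be the counting polynomial of
\[
\{(l,i,j)\in I^3\mid(l,i)\in\alpha,\ (l,j)\in\beta,\ (i,j)\in\gamma\}.
\]
Up to the factor $m_\gamma(t)$, these are the structure constants of the interpolated algebra of invariant matrices \cite{HS}. For the pure set, closed formulas for such constants are given in \cite{DK}. For $t\in\R$, define $Q_t:\R^{W/G}\to\R^{W/G}$ by
\[
Q_t(y)_\gamma=\sum_{\alpha,\beta}m_{\alpha,\beta,\gamma}(t)\,y_\alpha y_\beta .
\]

\begin{proposition}\label{P:cone}
A vector $\xi$ lies in $\K_I$ if and only if it lies in the image of $Q_t$ for all sufficiently large real $t$. In particular, $\K_I$ is computably semialgebraic.
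\end{proposition}

\begin{proof}
Let $Y$ be the $I_n\times I_n$ matrix with value $y_\alpha$ on $\alpha_n$. Then $[Y^{\mathsf T}Y]=Q_{t_n}(y)$. Conversely, let $x$ be a positive semidefinite matrix on $I_n$. Its $G_n$-average has a $G_n$-invariant positive semidefinite square root, which is a matrix $Y$ of this form. So the image of $Q_{t_n}$ consists exactly of the orbit sums of positive semidefinite matrices on $I_n$.

These images increase with $n$, and their union is $\K_I$. For fixed $\xi$, the set of $t$ for which $\xi$ is in the image of $Q_t$ is a semialgebraic subset of $\R$. It therefore contains $t_n$ for all large $n$ if and only if it contains all large reals.
\end{proof}

\begin{example}
Let $I=\A_=$. Let $\xi_1$ be the trace of a matrix and $\xi_2$ the sum of its off-diagonal entries. On $n\geq2$ atoms the possible values are given by $0\leq\xi_1+\xi_2\leq n\xi_1$. Thus
\[
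\K_I=\{0\}\cup\{\xi\mid\xi_1>0,\ \xi_1+\xi_2\geq0\},
\]
which is not closed.
\end{example}

\subsection{Linear Inequalities}

\begin{proposition}\label{P:linear}
For each orbit $O\subseteq R$, the set $\LL_O$ is defined by a computable Boolean combination of rational linear inequalities.
\end{proposition}

\begin{proof}
Given $\xi$ and a large $n$, let $x^{(n)}$ have value $\xi_\gamma/m_\gamma(t_n)$ on $\gamma_n$ and vanish off $W_n$. This is the $G_n$-average of any $x$ supported on $W_n$ with $[x]=\xi$. Hence $\xi\in\LL_O$ if and only if $Ax^{(n)}\geq b$ on $O$ for all large $n$.

Let $\bar v\in O$ have length $k$. For $\A_=$, let $\bar v'$ be the subtuple of entries lying in $\A_n$, and call the set of their indices the \emph{position} of $\bar v$. In the other cases fix a complement of $\A_n$, taken orthogonal for $\Sy_q$. Write $\bar v=\bar v'+\bar v''$ with $\bar v'$ in $\A_n$ and $\bar v''$ in the complement, and call $(G\bar v',G\bar v'')$ the position. For $n\geq k$, the finite list of positions is computable and independent of $n$.

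For $\bar a\in W_n$, the orbit of $(\bar v,\bar a)$ is determined by the position and the orbit $\omega$ of $(\bar v',\bar a)$. Indeed, a linear relation holds if and only if it holds in both summands, and pairings add over the summands. For each orbit $\omega$ lying over $G\bar v'$, the number of such $\bar a$ is $m_\omega(t_n)/m_{G\bar v'}(t_n)$.

Thus each position contributes one inequality $\ell(t_n,\xi)\geq0$, where $\ell$ is affine in $\xi$ with coefficients in $\Q(t)$. Multiply by a common denominator with positive leading coefficient. The inequality holds for all large $n$ exactly when the resulting polynomial in $t$ is zero or has positive leading coefficient.
\end{proof}

\begin{theorem}\label{T:classical}
Over $\A_=$, $\VV_q$ and $\Sy_q$, the orbit sums of the solutions of an orbit-finite semidefinite program form a computably semialgebraic set. Hence feasibility and attainment of the optimum are decidable. The optimum is computable, and is $\pm\infty$ or a real algebraic number.
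\end{theorem}

\begin{proof}
Combine Propositions~\ref{P:separation}, \ref{P:cone} and \ref{P:linear}.
\end{proof}

\section{The Random Graph}\label{S:graph}
In this section $\A=\HH_2$.

\subsection{The Semidefinite Cone}
We transfer the question to a symplectic space. Yang--Boja\'nczyk--Klin \cite{YBK} use the same approximation of the random graph in their work on the finite length property.

\begin{proposition}\label{P:graph-cone}
The set $\K_I$ is computably semialgebraic.
\end{proposition}

\begin{proof}
An orbit of tuples in $\HH_2$ is a pattern of equalities and adjacencies. So $I$ defines a set of tuples $I(\Gamma)$ in any graph $\Gamma$, and summing over patterns assigns a vector in $\R^{W/G}$ to each finitary matrix on $I(\Gamma)$. Such a matrix involves only finitely many vertices. If every finite graph is an induced subgraph of $\Gamma$, then the positive semidefinite matrices therefore yield exactly $\K_I$.

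Let $\Gamma$ have vertex set $\Sy_2$, with two vectors adjacent when their pairing is $1$. The adjacency matrix of a finite graph defines an alternating space over $\F_2$, and this space embeds in $\Sy_2$. So $\Gamma$ has the required property. The set $I(\Gamma)$ is orbit-finite over $\Sy_2$, and $\K_I$ is the image of $\K_{I(\Gamma)}$ under the map which adds the coordinates having the same pattern. Now apply Proposition~\ref{P:cone}.
\end{proof}

\subsection{Rows as Colorings}
Fix an orbit $O\subseteq R$. After deleting repeated entries, we may assume it consists of $k$-tuples of distinct atoms. Let $d$ be the greatest length of a tuple in $W$.

Put $\Sigma=\{0,1\}^k\sqcup[k]$. A row $\bar v\in O$ defines a coloring $z:\A\to\Sigma$. The atom $v_i$ has color $i$, and the color of any other atom lists its adjacencies to $v_1,\dots,v_k$. Let $S$ be the closure of the set of these colorings in the compact space $\Sigma^\A$. By the extension property, $z\in S$ if and only if, whenever $z(a)=i\in[k]$ and $a'\neq a$, one of the following holds:
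\begin{itemize}
\item $z(a')=j\in[k]\setminus\{i\}$, and $a\sim a'$ exactly when $v_i\sim v_j$ for $\bar v\in O$;
\item $z(a')\in\{0,1\}^k$, and its $i$th entry is $1$ exactly when $a\sim a'$.
\end{itemize}
A \emph{cylinder} is a subset of $S$ obtained by prescribing the colors of finitely many atoms.

For fixed $\bar a$, the number $A(\bar v,\bar a)$ depends only on the colors of the entries of $\bar a$. So for $x\in\R^{(W)}$, the function $Ax-b$ on $O$ extends to a locally constant function $f_x:S\to\R$. It is a finite sum of functions that each depend on at most $d$ coordinates. We have $f_{\pi x}=\pi f_x$ for every average $\pi$, and
\[
\LL_O=\{[x]\mid f_x\geq0\text{ on }S\}.
\]

\subsection{Tests}
Consider a triple $T=(H,h,p)$, where $H\subset\A$ is finite, $h:H\to\Sigma$ is a map, and $p=(p_\alpha)_{\alpha\subseteq H}$ is a family of probability distributions on $\Sigma$. For every atom $a$, including those in $H$, put $\rho_a=p_{N(a)\cap H}$. With $\delta$ denoting a point mass, define a probability measure and a signed measure on $\Sigma^\A$ by
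\[
\PP_T=\bigotimes_{a\in H}\delta_{h(a)}\otimes\bigotimes_{a\notin H}\rho_a,
\qquad
D_T=\bigotimes_{a\in H}\bigl(\delta_{h(a)}-\rho_a\bigr)\otimes\bigotimes_{a\notin H}\rho_a .
\]
We write $\PP_T(f)$ and $D_T(f)$ for integrals. The support $Z_T$ of $\PP_T$ is a product of subsets of $\Sigma$.

\begin{definition}
The triple $T$ is a \emph{test}, with \emph{base} $H$, if $Z_T\subseteq S$. Let $T$ be a test.
\begin{enumerate}
\item For $J\subseteq H$, the \emph{shadow} $T_J$ is $(J,h|_J,p')$, where $p'_\alpha$ is the mean of the $p_{\alpha\cup\beta}$ over all $\beta\subseteq H\setminus J$. It is \emph{proper} if $J\neq H$.
\item A \emph{refinement} of $T$ is a triple $(H',z|_{H'},p')$, where $H'\supseteq H$ is finite, $z\in Z_T$, and $p'_\alpha=p_{\alpha\cap H}$.
\end{enumerate}
\end{definition}

The group $G$ acts on tests, and $G_H$ fixes $T$. A refinement of $T$ is a test with the same distributions $\rho_a$. A shadow of a shadow of $T$ is a shadow of $T$.

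\begin{lemma}\label{L:shadow}
Let $T$ be a test with base $H$. Let $J\subseteq H$, let $z\in Z_{T_J}$, and let $B\subset\A$ be finite. There is $g\in G_J$ such that $g(H\setminus J)\cap B=\emptyset$ and $z|_B$ extends to an element of $Z_{gT}$. In particular, $Z_{T_J}$ lies in the closure of $GZ_T$, and $T_J$ is a test.
\end{lemma}

\begin{proof}
For each $a\in B\setminus J$, choose $\beta_a\subseteq H\setminus J$ such that $p_{(N(a)\cap J)\cup\beta_a}$ gives positive mass to $z(a)$. By the extension property there is $g\in G_J$ which moves $H\setminus J$ off $B$ and satisfies $gu\sim a$ if and only if $u\in\beta_a$, for all $u\in H\setminus J$ and $a\in B\setminus J$. This $g$ is as required.
\end{proof}

Expanding the first product in $D_T$ shows that
\begin{equation}\label{E:expand}
D_T-\PP_T\text{ is supported on }\bigcup_{J\subsetneq H}Z_{T_J}.
\end{equation}
So $D_T$ is supported on $S$. If $f$ depends only on the coordinates in $B$, then $D_T(f)=0$ unless $H\subseteq B$. For locally constant $f$ we may therefore define the finite sum
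\[
\Lambda_T(f)=\sum_{g\in G/G_H}D_{gT}(f).
\]
This linear functional is $G$-invariant. Hence $\Lambda_T(f_x)$ depends only on $\xi=[x]$, and we denote it by $\Lambda_T(\xi)$. For fixed $H$ and $h$, it is a computable polynomial in $p$ and $\xi$ with rational coefficients. Note also that
\begin{equation}\label{E:degree}
D_T(f_x)=0\qquad\text{if }|H|>d.
\end{equation}
By \eqref{E:expand}, if $f_x$ vanishes on $GZ_{T_J}$ for every $J\subsetneq H$, then
\begin{equation}\label{E:positive}
\Lambda_T(\xi)=\sum_{g\in G/G_H}\PP_{gT}(f_x).
\end{equation}

\subsection{Null and Critical Tests}

\begin{definition}
Fix $\xi\in\R^{W/G}$. A test $T$ is \emph{null} if $\Lambda_{T'}(\xi)=0$ for every refinement $T'$ of every shadow of $T$. It is \emph{critical} if it is not null but all of its proper shadows are null.
\end{definition}

Translates and shadows of null tests are null. By \eqref{E:degree}, the base of a critical test has at most $d$ elements. The next lemma identifies the null tests as those on whose supports $f_x$ can be made to vanish.

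\begin{lemma}\label{L:null}
Let $[x]=\xi$.
\begin{enumerate}
\item If $f_x$ vanishes on $GZ_T$, then $T$ is null.
\item There is an average $\pi$ such that $f_{\pi x}$ vanishes on $Z_T$ for every null test $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $T'$ be a refinement of a shadow of $T$. By Lemma~\ref{L:shadow} and \eqref{E:expand}, every $D_{gT'}$ is supported on the closure of $GZ_T$, where $f_x$ vanishes.

For (2) we use the following identity. Suppose $f$ depends only on the coordinates in a finite set $B\supseteq H$ and vanishes on $Z_{T_J}$ for all $J\subsetneq H$. Let $z\in Z_T$, and let $T^E$ be the refinement with base $H\cup E$ defined by $z$. Then
\begin{equation}\label{E:inversion}
f(z)=\sum_{E\subseteq B\setminus H}D_{T^E}(f).
\end{equation}
Indeed, the marginal of $\sum_ED_{T^E}$ on $\Sigma^B$ is
\[
\bigotimes_{a\in H}\bigl(\delta_{z(a)}-\rho_a\bigr)\otimes\bigotimes_{a\in B\setminus H}\delta_{z(a)}.
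\]
When this is expanded, every term except $\delta_{z|_B}$ is supported on the restriction to $B$ of some $Z_{T_J}$ with $J\neq H$.

Up to translation, only finitely many sets $Z_T$ come from tests with $|H|\leq d$. Choose a finite collection $\mathcal N$ of null tests with $|H|\leq d$, closed under shadows, which represents all such sets that come from null tests. Up to translation, the members of $\mathcal N$ have finitely many refinements $T'$ with base $H'$ of size at most $d$. For each of them,
\[
gG_{H'}\longmapsto D_{gT'}(f_x)
\]
is a finitary function on the orbit $G/G_{H'}$ with sum $\Lambda_{T'}(\xi)=0$. It depends equivariantly on $f_x$. By Lemma~\ref{L:averaging} and \eqref{E:degree}, there is an average $\pi$ such that $D_{T'}(f_{\pi x})=0$ for every refinement $T'$ of every translate of a member of $\mathcal N$.

Induction on $|H|$ using \eqref{E:inversion} shows that $f_{\pi x}$ vanishes on $GZ_T$ for $T\in\mathcal N$. This covers every null test with $|H|\leq d$. For null tests with $|H|>d$ the induction continues, since the right side of \eqref{E:inversion} is zero by \eqref{E:degree}.
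\end{proof}

\subsection{Invariant Measures}
We need a de Finetti theorem for the random graph. Results of this kind are due to Albert \cite{Alb} and Jahel--Tsankov \cite{JT}. We include a short proof of the form we use.

\begin{lemma}\label{L:deFinetti}
Let $H\subset\A$ be finite, and let $\nu$ be a finite $G_H$-invariant Borel measure on $\Sigma^\A$. For each $\alpha\subseteq H$, the empirical distribution of $z$ along an enumeration of the class $\{a\notin H\mid N(a)\cap H=\alpha\}$ converges almost everywhere to some $p_\alpha(z)$. Conditionally on $T=(H,z|_H,p(z))$, the law of $z$ is $\PP_T$.
\end{lemma}

\begin{proof}
We may assume that $z|_H$ is constant. By de Finetti's theorem for partially exchangeable sequences \cite[Section 3]{Ald}, it suffices to show that $\nu$ is invariant under finite permutations of each class. For this we show that the measure of the event prescribing the colors of distinct atoms $a_1,\dots,a_m\notin H$ depends only on their classes and colors. It is enough to change the adjacencies between $a_1$ and $(a_2,\dots,a_m)$ from one pattern $\beta$ to another pattern $\beta'$.

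Choose atoms $u_i$ in the class of $a_1$ and tuples $\bar w_j$ in the $G_H$-orbit of $(a_2,\dots,a_m)$, all disjoint, so that $u_i$ is joined to $\bar w_j$ by $\beta$ if $i<j$ and by $\beta'$ otherwise. Let $\phi_i,\psi_j\in L^2(\nu)$ be the indicators that $u_i$ and $\bar w_j$ have the prescribed colors. Along a subsequence, both sequences converge weakly. Hence
\[
\lim_i\lim_j\langle\phi_i,\psi_j\rangle=\lim_j\lim_i\langle\phi_i,\psi_j\rangle .
\]
The two sides are the measures of the event for $\beta$ and for $\beta'$.
\end{proof}

The measure in the next lemma is allowed to be infinite. This is what lets us handle constraints that are satisfied with equality.

\begin{lemma}\label{L:measure}
Let $f=f_x$ and $\xi=[x]$. Assume that $f$ vanishes on $Z_T$ for every null test, and that $\Lambda_T(\xi)>0$ for every critical test. Put $U=\{z\in S\mid f(z)\neq0\}$ and $\Omega=GU$. If $\mu$ is a $G$-invariant Borel measure on $\Omega$ with $0<\mu(U)<\infty$, then $\int f\,d\mu>0$.
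\end{lemma}

\begin{proof}
Let $f$ depend only on the coordinates in the finite set $B$. The set $U$ is compact and open, so $\mu$ is finite on compact subsets of $\Omega$.

We first attach a test to almost every point. Let $Y\subseteq\Omega$ be a cylinder which prescribes the colors on a finite set $C$. The measure $\mu|_Y$ is finite and $G_C$-invariant. Lemma~\ref{L:deFinetti} therefore gives a test $T^C(z)$ with base $C$ for almost every $z\in Y$. For $C'\supseteq C$, the law of large numbers shows that $T^{C'}(z)$ refines $T^C(z)$ almost everywhere.

Given a test $(C,h,p)$, let $H$ consist of the atoms $a\in C$ such that either $\rho_a(h(a))=0$ or $p_\alpha\neq p_{\alpha\cup\{a\}}$ for some $\alpha$. The test refines its shadow with base $H$, which we call its \emph{reduction}. Refining a test does not change its reduction. So the reduction $T(z)$ of $T^C(z)$ is independent of $C$, and is defined and measurable almost everywhere on $\Omega$. For each $g$ we have $T(gz)=gT(z)$ almost everywhere.

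Let $\Omega_H$ be the set where $T(z)$ has base $H$, and put $w(z)=\PP_{T(z)}(U)$. For $z\in U$ we may take $C=B$. Hence
\begin{equation}\label{E:onU}
w>0\text{ almost everywhere on }U,\qquad\mu(U\cap\Omega_H)=0\text{ if }H\not\subseteq B.
\end{equation}

Next we disintegrate $\mu$ on $\Omega_H$. Choose $g_1,g_2,\ldots\in G_H$ so that the sets $g_i(B\setminus H)$ are pairwise disjoint. All but finitely many of them miss any given $C$. The law of large numbers for $\PP_{T^C(z)}$ thus gives
\[
\frac1m\sum_{i=1}^m1_{g_iU}(z)\longrightarrow w(z)\qquad\text{for almost every }z\in\Omega_H.
\]
By invariance and Fatou's lemma,
\begin{equation}\label{E:Fatou}
\int_{\Omega_H}w\,d\mu\leq\mu(U\cap\Omega_H).
\end{equation}
So for $\varepsilon>0$ the restriction of $\mu$ to $\Omega_H\cap\{w>\varepsilon\}$ is finite and $G_H$-invariant. Lemma~\ref{L:deFinetti} applies to it, and the triple it produces is $T(z)$. Let $\varepsilon\to0$, using \eqref{E:onU} and the bound $|\PP_{T(z)}(f)|\leq w(z)\max|f|$. We obtain
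\begin{equation}\label{E:disintegrate}
\int_{\Omega_H}f\,d\mu=\int_{\Omega_H}\PP_{T(z)}(f)\,d\mu(z).
\end{equation}

We now show that $T(z)$ is null or critical. If $H\not\subseteq B$, then $w=0$ almost everywhere on $\Omega_H$, by \eqref{E:onU} and \eqref{E:Fatou}. Let $H$ be arbitrary. Since $G/G_H$ is countable, invariance shows that for almost every $z\in\Omega_H$ we have $\PP_{gT(z)}(U)=0$ whenever $gH\not\subseteq B$. As $U$ is open, $f$ vanishes on $Z_{gT(z)}$ for these $g$. By Lemma~\ref{L:shadow}, applied to the translates of $T(z)$, it follows that $f$ vanishes on $GZ_{T(z)_J}$ for every $J\subsetneq H$. So the proper shadows of $T(z)$ are null by Lemma~\ref{L:null}(1), and \eqref{E:positive} holds for $T(z)$.

Finally, sum \eqref{E:disintegrate} over all bases and group them into $G$-orbits. Let $H$ run over representatives of the orbits that contain a subset of $B$. Each set in the orbit of $H$ equals $gH$ for exactly $|\Aut(H)|$ cosets $gG_H$. Hence
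\[
\int f\,d\mu=\sum_H\frac1{|\Aut(H)|}\int_{\Omega_H}\sum_{g\in G/G_H}\PP_{gT(z)}(f)\,d\mu(z)
=\sum_H\frac1{|\Aut(H)|}\int_{\Omega_H}\Lambda_{T(z)}(\xi)\,d\mu(z).
\]
The integrand is zero where $T(z)$ is null and positive elsewhere. If $T(z)$ is null, then $w(z)=0$. So by \eqref{E:onU}, $T(z)$ is not null for almost every $z\in U$. Since $\mu(U)>0$ and $\mu$ is invariant, at least one of the integrals is positive.
\end{proof}

\subsection{The Positivity Criterion}
The following theorem is in the spirit of Handelman's criterion for eventual positivity of polynomials \cite{Han}, with shadows in the role of faces.

\begin{theorem}\label{T:criterion}
A vector $\xi$ lies in $\LL_O$ if and only if $\Lambda_T(\xi)>0$ for every test $T$ that is critical for $\xi$.
\end{theorem}

\begin{proof}
First suppose $[x]=\xi$ and $f_x\geq0$. By Lemma~\ref{L:null}(2) we may assume that $f_x$ vanishes on the supports of all null tests. Let $T$ be critical. Then \eqref{E:positive} applies, and its terms are nonnegative. If they were all zero, $f_x$ would vanish on $GZ_T$, and $T$ would be null by Lemma~\ref{L:null}(1). So $\Lambda_T(\xi)>0$.

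Conversely, suppose the condition holds. Choose $x$ with $[x]=\xi$ such that $f=f_x$ vanishes on the supports of all null tests. Assume for a contradiction that no average of $f$ is nonnegative. Let $U$ and $\Omega$ be as in Lemma~\ref{L:measure}.

Let $B_1\subset B_2\subset\cdots$ be finite sets with union $\A$, and let $C_m$ be an envelope of $B_m$. Let $\Gamma_m\subset G$ consist of one extension of each automorphism of $C_m$. By assumption there is $z_m\in S$ with $\sum_{g\in\Gamma_m}f(gz_m)<0$. So we can scale $\sum_{g\in\Gamma_m}\delta_{gz_m}$ to a measure $\nu_m$ with
\[
\nu_m(U)=1,\qquad\int f\,d\nu_m<0.
\]
The marginal of $\nu_m$ on $\Sigma^{C_m}$ is $\Aut(C_m)$-invariant. Hence for each compact open $Y\subseteq S$ and each $g\in G$, we have $\nu_m(gY)=\nu_m(Y)$ for all large $m$.

A compact open subset $Y$ of $\Omega$ is covered by finitely many translates of $U$, so $\nu_m(Y)$ is bounded. There are countably many such $Y$, and we pass to a subsequence along which every $\nu_m(Y)$ converges. The limit is finitely additive on the ring of compact open sets. By compactness it is a premeasure, so it extends uniquely to a Borel measure $\mu$ on $\Omega$. This measure is $G$-invariant, with $\mu(U)=1$ and $\int f\,d\mu\leq0$. That contradicts Lemma~\ref{L:measure}.
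\end{proof}

\begin{corollary}\label{C:graph-linear}
The set $\LL_O$ is computably semialgebraic.
\end{corollary}

\begin{proof}
By \eqref{E:degree}, the criterion only involves tests and refinements whose bases have at most $d$ elements. Up to translation there are finitely many choices for their bases and colors, and $p$ ranges over a product of simplices. Whether $Z_T\subseteq S$ depends only on $H$, $h$ and the supports of the $p_\alpha$. It can be decided from the description of $S$ by conditions on pairs of atoms. Each $\Lambda_T(\xi)$ is a computable polynomial in $p$ and $\xi$. So the criterion is a first-order formula in $\xi$.
\end{proof}

\begin{theorem}\label{T:graph}
Over the random graph, the orbit sums of the solutions of an orbit-finite semidefinite program form a computably semialgebraic set. Hence feasibility and attainment of the optimum are decidable. The optimum is computable, and is $\pm\infty$ or a real algebraic number.
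\end{theorem}

\begin{proof}
Combine Propositions~\ref{P:separation} and \ref{P:graph-cone} with Corollary~\ref{C:graph-linear}.
\end{proof}

\begin{example}\label{Ex:irrational}
Take variables $x_{abc}\geq0$, indexed by triples of distinct pairwise nonadjacent atoms, and one further variable $y$. Minimize $y$ subject to $\sum x_{abc}=1$ and
\[
\sum x_{abc}\,1_{v\sim a}\bigl(1-1_{v\sim b}1_{v\sim c}\bigr)\leq y\qquad\text{for all }v\in\A.
\]
A test with empty base is given by a probability $\theta$ of adjacency to $v$, and has $\Lambda_T=y-(\theta-\theta^3)$. If $y>2/(3\sqrt3)$, all of these values are positive, so these tests are the only critical ones and the criterion holds. If $y<2/(3\sqrt3)$, one of the values is negative and the criterion fails. The optimum is therefore $2/(3\sqrt3)$. By contrast, Proposition~\ref{P:linear} shows that a finite optimum of a linear program over $\A_=$, $\VV_q$ or $\Sy_q$ is rational.
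\end{example}

\section{Random Hypergraphs}\label{S:hypergraph}
Over $\HH_r$ with $r\geq3$, a row colors pairs of atoms as well as single atoms. This allows a linear program to express strict inequalities between subgraph densities. Hatami--Norine \cite{HN} proved that the validity of non-strict inequalities between such densities is undecidable. We need the strict version, which we obtain from the domino problem. The device of forcing parts of geometrically decreasing size is familiar from finitely forcible graph limits (e.g., \cite{CKM}).

\subsection{Tilings and Exchangeable Colorings}
A \emph{tile system} is a finite nonempty set $\Theta$ with relations $M_1,M_2\subseteq\Theta^2$. A \emph{tiling} is a map $\vartheta:\N^2\to\Theta$ such that
\[
(\vartheta(i,j),\vartheta(i+1,j))\in M_1\quad\text{and}\quad(\vartheta(i,j),\vartheta(i,j+1))\in M_2
\]
for all $i,j$. By Berger's theorem \cite{Ber}, it is undecidable whether a tile system has a tiling. (Tiling the quadrant and tiling the plane are equivalent by compactness.)

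Fix a tile system. A \emph{coloring} of a set gives each element a \emph{side} in $\{1,2\}$ and a \emph{phase} in $\Z/3\Z$. It gives each unordered pair a tile $\tau(a,b)\in\Theta$ and declares the pair marked or unmarked. Let $s_\sigma(a,b)=1$ if $a$ and $b$ both have side $\sigma$, the phase of $b$ is that of $a$ plus one, and $\{a,b\}$ is marked. In that case we call $(a,b)$ an \emph{arc}. Otherwise let $s_\sigma(a,b)=0$. Put $s=s_1+s_2$.

Let $\kappa(a,b,c)=1$ if, for some $\sigma$, we have $s_\sigma(a,b)=1$, the side of $c$ is not $\sigma$, and $(\tau(a,c),\tau(b,c))\notin M_\sigma$. Otherwise let $\kappa(a,b,c)=0$. Define a rational-valued function on the colorings of $[4]$ by
\begin{align*}
\lambda={}&\kappa(1,2,3)+\sum_{\sigma=1}^2\Bigl(s_\sigma(1,2)-\frac1{24}\Bigr)\Bigl(s_\sigma(3,4)-\frac1{24}\Bigr)\\
&+s(1,2)\bigl(2s(2,3)-s(1,3)\bigr)\bigl(2s(2,4)-s(1,4)\bigr).
\end{align*}
A random coloring of $\N$ is \emph{exchangeable} if its law is invariant under permutations.

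\begin{lemma}\label{L:tiling}
Every exchangeable random coloring has $\E\lambda\geq0$. There is one with $\E\lambda=0$ if and only if the tile system has a tiling.
\end{lemma}

\begin{proof}
By de Finetti's theorem, the limits
\[
e_\sigma=\lim_n\frac1n\sum_{j=1}^ns_\sigma(2j-1,2j),\qquad\deg(a)=\lim_n\frac1n\sum_{j\in[n]\setminus\{a\}}s(a,j)
\]
exist almost surely. Moreover, almost surely $\deg(a)>0$ if and only if some arc starts at $a$. Expanding the squares of the finite averages and using exchangeability gives
\[
\E\lambda=\E\,\kappa(1,2,3)+\sum_\sigma\E\Bigl(e_\sigma-\frac1{24}\Bigr)^2+\E\Bigl[s(1,2)\bigl(2\deg(2)-\deg(1)\bigr)^2\Bigr]\geq0.
\]

Suppose $\E\lambda=0$. Then almost surely $\kappa$ vanishes on all triples of distinct elements, each side contains an arc, and every arc $(a,b)$ satisfies $\deg(b)=\deg(a)/2>0$. So each arc is followed by another. We obtain infinite sequences $a_1,a_2,\dots$ on side $1$ and $b_1,b_2,\dots$ on side $2$ in which consecutive terms form arcs. Then $\vartheta(i,j)=\tau(a_i,b_j)$ is a tiling.

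Conversely, let $\vartheta$ be a tiling. Label the elements of $\N$ independently, using the label $(\sigma,i)\in\{1,2\}\times\N$ with probability $2^{-i-1}$. Such an element has side $\sigma$ and phase $i\bmod 3$. Mark the pairs labelled $(\sigma,i)$ and $(\sigma,i+1)$. Give a pair labelled $(1,i)$ and $(2,j)$ the tile $\vartheta(i,j)$, and give all other pairs a fixed tile. The arcs go exactly from label $(\sigma,i)$ to label $(\sigma,i+1)$. So $\kappa=0$, an element labelled $(\sigma,i)$ has degree $2^{-i-2}$, and
\[
e_\sigma=\sum_{i\geq1}2^{-i-1}2^{-i-2}=\frac1{24}.
\]
Hence $\E\lambda=0$.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{T:undecidable}
Fix $r\geq3$. Over $\HH_r$, it is undecidable whether an orbit-finite system $x\geq0$, $Ax\geq1$ has a finitary solution. This holds even if the variables form one orbit and the rows form one orbit.
\end{theorem}

\begin{proof}
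Given a tile system, choose $k$ with $2^k\geq\max(6,2|\Theta|)$. Fix surjections from $\{0,1\}^k$ onto the $6$ colors of elements and onto the $2|\Theta|$ colors of pairs. The variables are indexed by the $4$-tuples of distinct atoms that span no hyperedge. The rows are the tuples
\[
\bar v=(u_1,\dots,u_{r-3},v_0,v_1,\dots,v_k)
\]
of distinct atoms that span no hyperedge.

A row defines a coloring of the atoms outside it. The color of $a$ is read from the $k$ bits recording which sets $\{u_1,\dots,u_{r-3},v_0,v_i,a\}$, for $i\in[k]$, are hyperedges. The color of $\{a,b\}$ is read in the same way from the sets $\{u_1,\dots,u_{r-3},v_i,a,b\}$. By the extension property, every coloring of a finite set of atoms is defined by some row disjoint from that set. If $\bar a$ is disjoint from $\bar v$, let $A(\bar v,\bar a)$ be the value of $\lambda$ on the resulting coloring of $\bar a$. Otherwise let $A(\bar v,\bar a)=\max\lambda$. This function is invariant and can be computed from the tile system. We claim the system is feasible if and only if there is no tiling.

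Suppose there is a tiling, and let $x$ be finitary. Color the atoms in its support at random, using an exchangeable law with $\E\lambda=0$. For each outcome, choose a row that avoids these atoms and defines that coloring. Then $(Ax)(\bar v)$ has expectation $0$, so some constraint fails.

Suppose there is no tiling. Then there is an $n\geq4$ such that, for every coloring of $[n]$, the sum of $\lambda$ over all $4$-tuples of distinct elements is positive. Otherwise, take a counterexample for each $n$ and relabel it by a uniformly random permutation. A subsequential limit is an exchangeable coloring with $\E\lambda\leq0$, contrary to Lemma~\ref{L:tiling}. Let $\varepsilon>0$ be the least of these sums for our $n$.

Choose a set $B$ of $n$ atoms spanning no hyperedge. Let $x$ equal $1/\varepsilon$ on the $4$-tuples of distinct atoms from $B$, and $0$ elsewhere. Given a row $\bar v$, extend the coloring it defines on the atoms of $B$ outside $\bar v$ to all of $B$, in any way. For each tuple $\bar a$ in the support of $x$, the number $A(\bar v,\bar a)$ is at least the value of $\lambda$ on $\bar a$. Therefore $(Ax)(\bar v)\geq1$, and $x$ is a solution.
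\end{proof}

Theorems~\ref{T:graph} and \ref{T:undecidable} together give the dichotomy stated in the introduction.

\end{document}
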